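\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{The Plateau problem for timelike minimal annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether two closed spacelike curves in Minkowski $3$-space bound a timelike minimal annulus, possibly with singularities.
We find a family of integral inequalities that is necessary for this.
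For non-planar curves, we prove that the strict inequalities are sufficient once one curve is translated far enough into the future.
Some pairs of curves bound no such annulus at any separation.
In contrast, any two closed regular curves in parallel spacelike planes bound a piecewise smooth one as soon as the separation of the planes exceeds twice the Fr\'echet distance of the curves; below the Fr\'echet distance there is none.
\end{abstract}

\maketitle

\section{Introduction}
The existence of a minimal surface with given boundary in Euclidean $3$-space has been understood since the work of Douglas and Rad\'o \cite{Douglas1,Rado}.
They found a weakly conformal harmonic map whose boundary values run through the given curve weakly monotonically.
For two curves, Douglas gave a strict inequality that guarantees a solution of annulus type \cite{Douglas2}, and Shiffman studied the annuli bounded by convex curves in parallel planes \cite{Shiffman}.

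For spacelike maximal surfaces in Minkowski $3$-space $\R^{2,1}$, the equation remains elliptic.
Here the Dirichlet problem was solved by Bartnik and Simon \cite{BS}, while Desideri solved the Plateau problem for generic spacelike polygons by admitting singularities \cite{Desideri}.

Timelike minimal surfaces, the world sheets of relativistic strings, are sums of two null curves \cite{McNertney}.
This gives good control of their local theory.
For example, it solves the Bj\"orling problem \cite{CDM,KKSY}, and Akamine, Cho and Ogata used it to characterize the timelike Thomsen surfaces and the surfaces with planar curvature lines \cite{ACO}.
It also underlies the study of the initial value problem for closed strings \cite{BHNO,JNO,NT}.
Much less is known when the boundary is prescribed.
The equation is hyperbolic, and the Dirichlet problem is ill posed already for the linear wave equation \cite{BD,John}.
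Kong and Sun considered two-point problems for several wave equations, including a parametric form of the string equation \cite{KS}, and Manikoth gave conditions on Fourier-type coefficients under which two analytic curves can be interpolated \cite{Manikoth}.
We know of no earlier existence theorem for general unparametrized closed curves.

In this paper, we treat the Plateau problem for two closed spacelike curves.
As Douglas did, we look for a weakly conformal solution with weakly monotone boundary values (see Definition \ref{def:annulus}).
Along the boundary, the velocities of the two null curves are mirror images of each other.
This yields a family of integral inequalities that the curves must satisfy (see Proposition \ref{prop:necessary}), and these can fail even for two curves on a timelike cylinder (see Example \ref{ex:none}).
Our first main result is the converse for non-planar pairs: \emph{if the inequalities are strict, then a solution exists whenever the second curve is translated far enough into the future} (see Theorem \ref{thm:general}).
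The gap is small, in that any pair satisfying the inequalities satisfies the strict ones after an arbitrarily small loop is inserted (see Corollary \ref{cor:S}).

We then turn to curves in parallel planes, where no condition on the shapes is needed.
Let $T$ be the separation of the planes and $d$ the Fr\'echet distance of the curves.
Causality requires $T\geq d$.
Our second main result is that \emph{a piecewise smooth solution exists for every $T>2d$} (see Theorem \ref{thm:planar}).

Following characteristics from boundary to boundary goes back to John \cite{John}, and writing a timelike vector as an average of null vectors is the idea behind the closure theorems in \cite{Brenier,BHNO}.
Our use of the Hahn--Banach theorem is in the spirit of Sullivan \cite{Sullivan}.
To meet the boundary condition exactly, we let the boundary parametrizations pause, which turns the problem into one of control.
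The resulting surfaces have singularities.
In the appendix, we describe them, note that singularities cannot be avoided in general, and give immersed solutions for centrally symmetric ovals.

\section{Timelike minimal annuli and their boundaries}
In this section, we state the problem, derive the necessary condition, and explain how an annulus is built from data along its boundary.

\subsection{Generalized timelike minimal annuli}
We write points of $\R^{2,1}$ as $(x_1,x_2,x_0)$, with metric $dx_1^2+dx_2^2-dx_0^2$.
Let $\LL$ be the set of null vectors $k$ with $k_0>0$, and call $|k|:=k_0$ the \emph{size} of $k\in\LL$.

\begin{fact}[\cite{McNertney}]\label{fact:null}
A timelike immersion is minimal if and only if it is locally of the form $\alpha(u)-\beta(v)$, where $\alpha$ and $\beta$ are null curves with linearly independent velocities.
\end{fact}

A \emph{contour} is a regular spacelike $C^1$ curve $\R/\Z\to\R^{2,1}$.
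Throughout, $\Gamma_0$ and $\Gamma_1$ are contours, except that we also allow $\Gamma_0$ to be a point.

\begin{defi}\label{def:annulus}
Let $\alpha,\beta:\R\to\R^{2,1}$ be Lipschitz curves with $\alpha',\beta'\in\LL$ almost everywhere, such that $\alpha(u+E)-\alpha(u)=\beta(v+E)-\beta(v)$ for some $E>0$ and all $u,v$.
Let $\varphi:\R\to\R$ be increasing and bi-Lipschitz, with $\varphi(v)>v$ and $\varphi(v+E)=\varphi(v)+E$.
We call
\[
F(u,v)=\alpha(u)-\beta(v),\qquad (u,v)\in\{v\leq u\leq\varphi(v)\}/\Z(E,E),
\]
a \emph{generalized timelike minimal annulus}.
It \emph{spans} $(\Gamma_0,\Gamma_1)$ if
\[
F(v,v)=\Gamma_0(h_0(v)),\qquad F(\varphi(v),v)=\Gamma_1(h_1(v))
\]
for non-decreasing Lipschitz functions $h_i$ with $h_i(v+E)=h_i(v)+1$.
\end{defi}

Thus $F_{uv}=0$ weakly and $\inner{F_u}{F_u}=\inner{F_v}{F_v}=0$.
By Fact \ref{fact:null}, $F$ is a timelike minimal immersion wherever $\alpha$ and $\beta$ are smooth with independent velocities.
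Every smooth compact timelike minimal annulus with spacelike boundary has this form: each null line on it runs from the past boundary to the future one, and we may label it by its starting point.

\subsection{Reflections and a necessary condition}
Let $\Sigma=\Sigma_0\sqcup\Sigma_1$ consist of two copies of $\R/\Z$, and set
\[
\tau:=-\Gamma_0'\ \text{ on }\Sigma_0,\qquad \tau:=\Gamma_1'\ \text{ on }\Sigma_1.
\]
If $\Gamma_0$ is a point, we omit $\Sigma_0$.
Note that $\int_\Sigma\tau=0$.
For $\sigma\in\Sigma$, the reflection
\[
R_\sigma k:=k+\lambda(k,\sigma)\tau(\sigma),\qquad
\lambda(k,\sigma):=-\frac{2\inner{k}{\tau(\sigma)}}{\inner{\tau(\sigma)}{\tau(\sigma)}},
\]
preserves $\LL$.
When $\lambda(k,\sigma)>0$, we call $k\to R_\sigma k$ a \emph{step} at $\sigma$, of \emph{length} $\lambda(k,\sigma)$.
Equivalently, a step at $\sigma$ passes from one vector of $\LL$ to another by adding a positive multiple of $\tau(\sigma)$.
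A \emph{path} is a finite, possibly empty, sequence of consecutive steps.

Call $f:\LL\to\R$ a \emph{charge} if it is Borel, positively homogeneous of degree one, and bounded on $\{|k|=1\}$.
A \emph{barrier} is a pair $(f,g)$ of a charge $f$ and a function $g\in L^1(\Sigma)$ such that, for almost every $\sigma$,
\begin{equation}\label{eq:barrier}
f(R_\sigma k)-f(k)\geq\lambda(k,\sigma)\,g(\sigma)\quad\text{for every step at $\sigma$.}
\end{equation}
If $f$ is the restriction of a linear function, then $(f,f\circ\tau)$ is a barrier with $\int_\Sigma f\circ\tau=0$.
We consider two conditions on $(\Gamma_0,\Gamma_1)$:
\begin{itemize}
\item[(N)] $\int_\Sigma g\leq0$ for every barrier $(f,g)$;
\item[(S)] $\int_\Sigma g<0$ for every barrier $(f,g)$ in which $f$ is not linear.
\end{itemize}
Neither changes when a contour is translated or positively reparametrized.
For linear $f$, \eqref{eq:barrier} says that $g\leq f\circ\tau$.
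Hence (S) implies (N), and under (S),
\begin{equation}\label{eq:S}
\text{every barrier with $\textstyle\int_\Sigma g\geq0$ has $f$ linear and $g=f\circ\tau$ almost everywhere.}
\end{equation}

\begin{prop}\label{prop:necessary}
If a generalized timelike minimal annulus spans $(\Gamma_0,\Gamma_1+Y)$ for some $Y\in\R^{2,1}$, then \textup{(N)} holds.
\end{prop}
\begin{proof}
Regard $h_i$ as a map into $\Sigma_i$.
Differentiating the boundary conditions gives
\[
\beta'=\alpha'+h_0'\,\tau(h_0),\qquad(\alpha\circ\varphi)'=\beta'+h_1'\,\tau(h_1).
\]
Each equation is trivial or describes a step of length $h_i'$.
Also, $h_i'=0$ almost everywhere on the preimage of a null set.
Therefore any barrier satisfies
\[
f((\alpha\circ\varphi)')-f(\alpha')\geq g(h_0)h_0'+g(h_1)h_1'
\]
almost everywhere.
Over one period, the left side integrates to $0$ by homogeneity, and the right side to $\int_\Sigma g$.
\end{proof}

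\begin{example}\label{ex:none}
For $\theta\in\R/2\pi\Z$, let $H'(\theta)=\tanh(M\cos2\theta)$, and consider the contours
\[
\Gamma_0=(\cos\theta,\sin\theta,-H(\theta)),\qquad\Gamma_1=(\cos\theta,\sin\theta,H(\theta)).
\]
Put $f(k)=(k_2^2-k_1^2)/|k|$, viewed as a function of $(k_1,k_2)\in\R^2$.
The functions $3|k|\pm f(k)$ are even and convex on $\R^2$, because $y=3\mp\cos2\theta$ satisfies $y+y''\geq0$.
A step of length $\lambda$ on either contour changes $|k|$ by $\lambda H'$.
So the triangle inequalities for these two functions give \eqref{eq:barrier} with $g=|\cos2\theta+3H'|-3$.
The integral of $g$ over each contour tends to $4$ as $M\to\infty$.
Hence, for large $M$, no generalized timelike minimal annulus spans $(\Gamma_0,\Gamma_1+Y)$ for any $Y$.
Yet for large vertical $Y$, these curves bound an embedded timelike annulus in the cylinder.
\end{example}

\subsection{Assembling an annulus}
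\begin{lemm}\label{lem:glue}
Let $p,Q$ be positive integers, and let $\ell>0$.
For $n\in\Z$, suppose that we have the following functions on $[0,\ell]$:
\begin{itemize}
\item non-decreasing Lipschitz functions $\xi_n,\eta_n$ onto $[n/Q,(n+1)/Q]$, with $\xi_{n+Q}=\xi_n+1$ and $\eta_{n+Q}=\eta_n+1$;
\item bounded measurable maps $A_n,B_n$ into $\LL$, and increasing bi-Lipschitz maps $\psi_n$ onto $[0,\ell]$, all $Q$-periodic in $n$.
\end{itemize}
Assume that, almost everywhere,
\begin{equation}\label{eq:glue}
B_n-A_n=-(\Gamma_0\circ\xi_n)',\qquad\psi_n'\,(A_{n+p}\circ\psi_n)-B_n=(\Gamma_1\circ\eta_n)'.
\end{equation}
Then a generalized timelike minimal annulus spans $(\Gamma_0,\Gamma_1+Y)$, where
\begin{equation}\label{eq:Y}
Y=\Gamma_0(0)-\Gamma_1(0)+\sum_{n=0}^{p-1}\int_0^\ell A_n\,dr.
\end{equation}
\end{lemm}
\begin{proof}
Let $E=Q\ell$.
At the point $n\ell+r$, put $\alpha'=A_n(r)$, $\beta'=B_n(r)$, $h_0=\xi_n(r)$, $h_1=\eta_n(r)$ and $\varphi=(n+p)\ell+\psi_n(r)$.
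Normalize $\alpha(0)-\beta(0)=\Gamma_0(0)$.
By \eqref{eq:glue}, $\alpha-\beta=\Gamma_0\circ h_0$; in particular, $\alpha$ and $\beta$ have the same period vector.
Likewise, $\alpha\circ\varphi-\beta-\Gamma_1\circ h_1$ is constant, and its value at $0$ is $Y$.
\end{proof}

We think of $r$ as time, and of $\xi_n\in\Sigma_0$ and $\eta_n\in\Sigma_1$ as \emph{beads}, each of which must traverse its own \emph{arc} of length $1/Q$.
If the $\psi_n$ are the identity, \eqref{eq:glue} says that the sequence $A_0,B_0,A_p,B_p,A_{2p},\dots$ is unchanged at a resting bead, and makes a step at a moving bead, whose speed is the length of that step.
If $\Gamma_0$ is a point, the $\xi_n$ can be chosen freely and are ignored.

\begin{rema}\label{rem:idle}
We can always append an \emph{idle interval}, on which all beads rest, $\psi_n$ is the identity, and all $A_n,B_n$ equal one smooth map $\omega$ into $\{|k|=1\}$.
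If this interval has length $\ell'$, then $\int\omega$ can be any timelike vector with time component $\ell'$: take the spatial part of $\omega$ to be the unit tangent of a suitable circular arc.
\end{rema}

\section{Annuli spanning non-planar contours}
We call $(\Gamma_0,\Gamma_1)$ \emph{non-planar} if the two curves do not lie in parallel planes, that is, if $\tau(\Sigma)$ spans $\R^{2,1}$.
Until Theorem \ref{thm:general}, we assume that the pair is non-planar and satisfies (S).
We first use (S) to shrink null vectors by paths, and then to cover most of $\Sigma$ by paths with small ends.
Finally, we remove the remainder by an iteration.

Reversing the orientations of both contours replaces $\tau$ by $-\tau$, reverses every path, and turns a barrier $(f,g)$ into $(-f,g)$.
It therefore preserves (S).
We refer to this symmetry as \emph{reversal}.

\subsection{Shrinking null vectors}
\begin{lemm}\label{lem:shrink}
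For every $k\in\LL$, there are paths from $k$ to vectors of arbitrarily small size, and paths from vectors of arbitrarily small size to $k$.
\end{lemm}
\begin{proof}
Let $f(k)$ be the infimum of the sizes of the endpoints of paths from $k$.
Being a step is an open condition, so $f$ is upper semicontinuous.
Hence $(f,0)$ is a barrier.
By \eqref{eq:S}, $f$ is linear and $f\circ\tau=0$, so $f=0$.
The second claim follows by reversal.
\end{proof}

By compactness, we can cover the circle of null directions by the interiors of finitely many closed intervals, and attach to each interval a finite sequence in $\Sigma$, its \emph{shrinking word}, with the following property.
If the direction of $k$ lies in the interval, then the successive reflections at the points of the word form a path from $k$ to a vector of size less than $|k|/4$.
This remains true when those points vary in small neighborhoods.

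Let $W_0$ be the finite set of points occurring in these words and in their counterparts under reversal.
By iteration, each $k$ has a \emph{forward tail}, an infinite path from $k$ with steps in $W_0$ whose sizes sum to $O(|k|)$.
It can be chosen homogeneously and in a Borel way.
Likewise, $k$ has a \emph{backward tail}.

For a finite set $W\supset W_0$, an \emph{excursion} is a bi-infinite path with steps in $W$ and summable sizes.
Its \emph{flux} is the vector in $\R^W$ recording the total length of its steps at each point.
Since the steps telescope, the flux lies in
\[
H_W:=\Big\{x\in\R^W:\sum_{w\in W}x_w\tau(w)=0\Big\}.
\]
For the same reason, the existence of tails shows that $\tau(W)$ spans $\R^{2,1}$.

\begin{lemm}\label{lem:span}
There is a finite set $W\supset W_0$ for which the fluxes of excursions span $H_W$.
\end{lemm}
\begin{proof}
Let $N_W$ be the space of charges $f$ for which there is $g\in\R^W$ with
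\begin{equation}\label{eq:cocycle}
f(R_wk)-f(k)=\lambda(k,w)\,g_w\qquad(k\in\LL,\ w\in W).
\end{equation}
Summing along tails shows that $g|_{W_0}$ determines $f$, so $N_W$ is finite-dimensional.
Choose $W\supset W_0$ to minimize its dimension.
Then $N_W=N_{W\cup\{\sigma\}}$ for every $\sigma\in\Sigma$.
Thus each $f\in N_W$ satisfies \eqref{eq:cocycle} on all of $\Sigma$, with a function $g$ that is bounded and Borel.
Both $(f,g)$ and $(-f,-g)$ are barriers, so $f$ is linear by \eqref{eq:S}.

Now let $g\in\R^W$ annihilate all fluxes.
Define $f(k):=-\sum_j\lambda_jg_{w_j}$, summed along any infinite path from $k$ with summable sizes and steps of lengths $\lambda_j$ at points $w_j\in W$.
The choice of path does not matter, because a fixed backward tail completes each choice to an excursion.
So $f$ is a charge, and \eqref{eq:cocycle} holds when $\lambda(k,w)\geq0$.
Replacing $k$ by $R_wk$ gives the other case.
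Hence $f$ is linear and $g_w=f(\tau(w))$, so $g$ annihilates $H_W$.
\end{proof}

We fix such a $W$, and excursions whose fluxes $z^1,\dots,z^m$ form a basis of $H_W$.
Any step at $w\in W$ extends to an excursion, so no coordinate vanishes on $H_W$.
Therefore all coordinates of $z:=z^1+\dots+z^m$ are positive.

\subsection{Covering most of the contours}
An \emph{elementary bundle} consists of a vector $k\in\LL$ and continuous probability densities $q_1,\dots,q_N$ on $\Sigma$, such that the reflections at any points $\sigma_j\in\operatorname{supp}q_j$ form a path from $k$.
Choose the $\sigma_j$ independently with densities $q_j$.
Let $\lambda_j$ be the lengths of the steps and $\hat k$ the endpoint, and put
\[
\Phi(\sigma):=\sum_jq_j(\sigma)\,\Ex[\lambda_j\mid\sigma_j=\sigma],\qquad e:=|k|+\Ex|\hat k|.
\]
A \emph{bundle} is a finite family of elementary bundles; its $\Phi$ and $e$ are defined by summation.
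The pairs $(\Phi,e)$ form a convex cone in $C(\Sigma)\times\R$.

\begin{lemm}\label{lem:bundle}
Let $\chi\in C(\Sigma)$ satisfy $\int_\Sigma\chi\tau=0$, and let $\delta>0$.
Then there are $t\geq0$ and a bundle such that
\[
\Phi<t-\chi\ \text{ on }\Sigma,\qquad\int_\Sigma(t-\chi-\Phi)+e<\delta.
\]
\end{lemm}
\begin{proof}
Otherwise, the convex set of all pairs $(t-\chi-\Phi,e)$ misses the open convex set
\[
U:=\Big\{(\Psi,x)\in C(\Sigma)\times\R:\Psi>0,\ \int_\Sigma\Psi+x<\delta\Big\}.
\]
By the Hahn--Banach theorem, there is a non-zero functional $\int\Psi\,d\mu+bx$ whose supremum on $U$ is at most its infimum on the first set.
As this supremum is finite, we have $b\geq0$ and $\mu\leq b\,d\sigma$, and the supremum equals $b\delta$.
The bound on the infimum then gives
\begin{equation}\label{eq:HB}
\mu(\Sigma)\geq0,\qquad\int\Phi\,d\mu\leq be\ \text{ for every bundle},\qquad\int\chi\,d\mu\leq-b\delta.
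\end{equation}
If $b=0$, then $\mu=0$, which is excluded; so we take $b=1$.
Write $\mu=g\,d\sigma+\mu_s$ with $\mu_s$ singular.
Then $\mu_s\leq0$, and hence $\int g\geq0$.

Let $\Sigma'$ be the set of $\sigma$ such that $\mu-g(\sigma)\,d\sigma'$ has total variation $o(\epsilon)$ on $[\sigma-\epsilon,\sigma+\epsilon]$.
This set has full measure.
Consider a path from $k$ to $\hat k$ with steps at points $\sigma_j\in\Sigma'$.
Concentrating the densities $q_j$ at these points, we obtain from \eqref{eq:HB} that
\[
\sum_j\lambda_jg(\sigma_j)\leq|k|+|\hat k|.
\]
Let $f(\hat k)$ be the supremum of $\sum_j\lambda_jg(\sigma_j)-|k|$ over all such paths ending at $\hat k$.
Then $|f(\hat k)|\leq|\hat k|$, and $f$ is homogeneous and lower semicontinuous.
Appending one step shows that $(f,g)$ is a barrier.
By \eqref{eq:S}, $f$ is linear and $g=f\circ\tau$.
So $\int g=0$, which forces $\mu_s=0$.
But then $\int\chi\,d\mu=f(\int\chi\tau)=0$, contradicting \eqref{eq:HB}.
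\end{proof}

\subsection{Meeting the boundary condition exactly}
Divide each component of $\Sigma$ into $Q$ equal arcs, each carrying a bead.
A \emph{strip} is a map $k:[0,1]\to\LL$ that is continuous apart from finitely many jumps, with one-sided limits in $\LL$.
Its size is $\|k\|:=\int|k|$.

A \emph{round} turns a strip $k$ into a strip $\tilde k$ as follows.
We cut $[0,1]$ into finitely many pieces and go through them in increasing order.
On each piece, we either put $\tilde k=k$, or select one bead $\xi$, move it within its arc according to
\[
\xi'(r)=\lambda(k(r),\xi(r))>0,
\]
and put $\tilde k(r)=R_{\xi(r)}k(r)$.
To \emph{lead a piece through a word} means to apply the steps of the word to it in successive rounds; different pieces are led simultaneously.
Since $\tilde k-k=\xi'\tau(\xi)$, rounds preserve the relation
\begin{equation}\label{eq:balance}
\int_0^1k\,dr+\int_{\text{parts of the arcs ahead of the beads}}\tau\,d\sigma=0.
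\end{equation}

\begin{prop}\label{prop:rounds}
For some $Q$, there are rounds $k^j\to k^{j+1}$ $(j\in\Z)$ with $\sum_j\|k^j\|<\infty$ that together carry each bead from the beginning to the end of its arc.
The same holds for every pair of contours sufficiently $C^1$-close to $(\Gamma_0,\Gamma_1)$.
\end{prop}
\begin{proof}
We use a small number $\delta>0$.
Implied constants depend on the contours and on the choices made so far, but not on $\delta$.

Truncate the $i$-th excursion to a path $\pi_i$, from a vector $\kappa_i^+$ to a vector $\kappa_i^-$, whose ends have size less than $\delta$ and whose flux is at distance less than $\delta$ from $z^i$.
Choose disjoint intervals $I_w$ around the points $w\in W$, called \emph{windows}, so small that:
\begin{itemize}
\item $\tau=\tau(w)+O(\delta)$ on $I_w$;
\item the shrinking words and their reversed counterparts work anywhere in the windows;
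\item if the points of $\pi_i$ are moved within the windows, keeping either end vector fixed, the result is again a path with the stated bounds on its ends and its flux.
\end{itemize}
A \emph{window bead} is one whose arc lies in a window.
Let $\rho_w$ be the total distance that the window beads of $I_w$ still have to travel.
For a constant $K\geq m$, we call a state \emph{$s$-good} if \eqref{eq:balance} holds and
\begin{enumerate}
\item all beads other than window beads have finished;
\item $|\rho-sz|\leq\sqrt\delta\,s$;
\item for each $i$, the strip contains a constant piece with integral $2s\kappa_i^+$, called a \emph{seed}, and the rest of the strip has size at most $K\delta s$.
\end{enumerate}

\emph{Step 1: from an $s$-good state to an $s/2$-good state.}
By \eqref{eq:balance}, $\sum_w\rho_w\tau(w)=O(K\delta s)$, so $\rho$ lies within $O(K\delta s)$ of $H_W$.
If $\delta$ is small in terms of $K$, then (2) gives
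\[
\rho=s\sum_i(1+x_i)z^i+O(K\delta s),\qquad|x_i|\leq\tfrac14.
\]
Keep half of the $i$-th seed as the new seed.
From the other half, take a piece with integral $(\frac12+x_i)s\kappa_i^+$ and lead it through $\pi_i$, using window beads.
Whenever a bead finishes, cut the piece and continue with another bead of the same window.

Apart from the new seeds, the strip now has size at most $(K+m)\delta s$.
Cut this part into finitely many pieces, each with directions in one of the intervals of our covering, and lead each piece through its shrinking word.
The size drops to at most $(K+m)\delta s/4\leq K\delta s/2$.

The distances travelled in the windows form the vector $s\sum_i(\frac12+x_i)z^i+O(K\delta s)$.
This leaves $\rho=\frac s2z+O(K\delta s)$.
For small $\delta$, all coordinates of this vector are positive, so no window runs out of beads, and the new state is $s/2$-good.

The number of rounds used is independent of $s$, and the strips in them have size $O(s)$.
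Hence, by iteration, all beads converge to the ends of their arcs, and the sizes of the strips are summable.

\emph{Step 2: the strip $k^0$ and the starting positions.}
Since $\tau(W)$ spans $\R^{2,1}$, there are continuous $\chi_w\geq0$, supported in the interior of $I_w$, such that $\int\chi_w=z_w+O(\delta)$ and $\chi:=\sum_w\chi_w$ satisfies $\int\chi\tau=0$.
Apply Lemma \ref{lem:bundle} and its reversed version to obtain two bundles and two numbers $t^\pm>\max\chi$.
Put $s:=1/(t^++t^-)$.
Also fix finitely many $n_l\in\LL$ of size one and $c>0$, independent of $\delta$, such that $\max_l\lambda(n_l,\sigma)\geq2c$ and $\min_l\lambda(n_l,\sigma)\leq-2c$ for every $\sigma$.

Let $k^0$ consist of constant pieces with the following integrals:
\begin{itemize}
\item $2s\kappa_i^+$ and $2s\kappa_i^-$, for each $i$;
\item $(2\delta s/c)\,n_l$, for each $l$;
\item $s\big(\prod_j\int_{J_j}q_j\big)k$, for each elementary bundle $(k,q_1,\dots,q_N)$ in either bundle, and each sequence of arcs $J_1,\dots,J_N$ for which the product is positive.
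\end{itemize}
Then $\|k^0\|=O(\delta s)$, and $\int k^0$ does not depend on $Q$.

For $y\in\R^W$ with $|y_w|\leq1$, place the bead of each arc $J$ so that the distances ahead of it and behind it are
\[
s\int_J\Big(t^++\sum_wy_w\chi_w\Big)\quad\text{and}\quad s\int_J\Big(t^--\sum_wy_w\chi_w\Big).
\]
The second term of \eqref{eq:balance} is then continuous in $y$.
As $Q\to\infty$, it converges uniformly to $s\sum_wy_w\int\chi_w\tau$, and this linear map has a right inverse of norm $O(1/s)$.
By Brouwer's theorem, for large $Q$ there is $y=O(\delta)$ for which \eqref{eq:balance} holds.
Since $\int_\Sigma\tau=0$, its reversed version holds as well.

\emph{Step 3: reaching a good state.}
Lead each piece of the forward bundle through the beads of its arcs $J_1,\dots,J_N$.
For large $Q$, these reflections are steps, and the bead of each arc $J$ moves by $s\int_J\Phi+o(1/Q)$, uniformly in $J$.
Since $\Phi<t^+-\chi$, no bead reaches its end.
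By Lemma \ref{lem:bundle}, we are left with $\rho=sz+O(\delta s)$, while the beads other than window beads have a total distance of at most $2\delta s$ to go.
We finish each of these in one further round, using part of a piece $n_l$ with $\lambda(n_l,\cdot)\geq c$ on its arc.

The strip now has size $O(\delta s)$.
So the state is $s$-good for a constant $K$ independent of $\delta$.
Taking $\delta$ small and then $Q$ large, Step 1 completes the rounds for $j\geq0$.
By reversal, the same argument starting from $k^0$, with $r$ decreasing, gives the rounds for $j<0$.

Finally, suppose that $\tau$ is changed by a sufficiently small amount in the uniform norm.
Keep the windows, the words, $\chi$, $t^\pm$ and the data of the bundles.
Then $\Phi$ and $e$ change little, and all the estimates above persist.
The identity $\int\chi\tau=0$ was needed only to obtain the bundles.
So the construction applies to the perturbed contours.
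\end{proof}

Summarizing, we obtain our first main result.

\begin{theo}\label{thm:general}
Let $(\Gamma_0,\Gamma_1)$ be a non-planar pair of contours.
\begin{enumerate}
\item If \textup{(N)} fails, then no generalized timelike minimal annulus spans $(\Gamma_0,\Gamma_1+Y)$ for any $Y$.
\item If \textup{(S)} holds, then there is $Y_0\in\R^{2,1}$ such that a generalized timelike minimal annulus spans $(\Gamma_0,\Gamma_1+Y)$ whenever $Y-Y_0$ is future timelike.
Its null curves are as smooth as the contours outside a closed countable set.
\item If \textup{(S)} holds, then the conclusion of \textup{(2)} also holds for every pair in a $C^1$-neighborhood of $(\Gamma_0,\Gamma_1)$.
\end{enumerate}
\end{theo}
\begin{proof}
Part (1) is Proposition \ref{prop:necessary}.
For (2) and (3), take the rounds of Proposition \ref{prop:rounds}.
Reparametrize the $j$-th round by $r_j(r)=\int_0^r|k^j|$.
Place the resulting intervals one after another, so that they fill $(0,\ell)$, where $\ell=\sum_j\|k^j\|$.
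Let $\psi$ map the $j$-th interval onto the next by $r_{j+1}\circ r_j^{-1}$.
Its derivative $|k^{j+1}|/|k^j|$ is bounded above and away from zero, because the $R_\sigma$ form a compact set.
So $\psi$ extends to a bi-Lipschitz map of $[0,\ell]$.

We apply Lemma \ref{lem:glue} with $p=1$, $\psi_{Q-1}=\psi$, and $\psi_0,\dots,\psi_{Q-2}$ the identity.
On the $j$-th interval, let the terms of $A_0,B_0,\dots,A_{Q-1},B_{Q-1}$ equal $k^j/|k^j|$ before the moving bead, if there is one, and $k^{j+1}/|k^j|$ after it.
Then \eqref{eq:glue} holds, and we obtain an annulus for some translation $Y_0$.
By Remark \ref{rem:idle}, we can add any future timelike vector to $Y_0$.
Each round has finitely many pieces, which gives the claim on regularity.
\end{proof}

\subsection{Contours satisfying the strict condition}
We finally show that (S) holds for many pairs, and that it is close to (N).

\begin{lemm}\label{lem:symmetric}
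Let $\Sigma'\subset\Sigma$ parametrize one or two smooth closed curves.
Suppose that $\Sigma'$ has a measure-preserving involution $\sigma\mapsto\sigma^*$ with $\tau(\sigma^*)=-\tau(\sigma)$.
Then every barrier has $\int_{\Sigma'}g\leq0$, with equality only if $f$ is linear.
\end{lemm}
\begin{proof}
A step at $\sigma$ is undone by a step of the same length at $\sigma^*$.
So $\lambda g(\sigma)\leq f(R_\sigma k)-f(k)\leq-\lambda g(\sigma^*)$, which proves the inequality.
In the case of equality, $f\circ R_\sigma-f$ is linear for all $\sigma$ in a set $G$ of full measure in $\Sigma'$.

Fix $\sigma\in G$.
As $\sigma'$ runs through the same closed curve, the inner product of the unit tangents at $\sigma$ and $\sigma'$ is smooth, and takes the value $1$ as well as negative values.
So it equals $\cos\vartheta$, with $\vartheta/\pi$ irrational, for some $\sigma'\in G$.
In suitable Lorentz coordinates, $R_\sigma R_{\sigma'}$ is then the rotation by $2\vartheta$ about the time axis.
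Hence the Fourier coefficients of $f$ on $\{|k|=1\}$ of order at least two vanish.
After subtracting a linear function, $f=0$ almost everywhere, and therefore $f\circ R_\sigma=f$ everywhere for each $\sigma\in G$.

For fixed $k$, the function $\inner{k}{\tau}$ has zeros, but does not vanish identically, since a contour cannot lie in a lightlike plane.
So the direction of $R_\sigma k$ is a smooth non-constant function of $\sigma$, and maps $G$ onto a set of positive measure.
Thus $f(k)=0$.
\end{proof}

\begin{coro}\label{cor:S}
\begin{enumerate}
\item A pair of smooth contours satisfies \textup{(S)} if the two are equal, or if each is centrally symmetric.
Hence every non-planar pair of this kind has a $C^1$-neighborhood in which the conclusion of Theorem \textup{\ref{thm:general}(2)} holds.
\item Every pair satisfying \textup{(N)} becomes a non-planar pair satisfying \textup{(S)} when a suitable arbitrarily small circle, tangent to $\Gamma_1$, is inserted into $\Gamma_1$.
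\end{enumerate}
\end{coro}
\begin{proof}
For (1), use Lemma \ref{lem:symmetric} with $\Sigma'=\Sigma$.
For (2), choose the circle in a spacelike plane that makes the pair non-planar.
A barrier for the new pair restricts to a barrier for the old one, whose integral is at most $0$.
By Lemma \ref{lem:symmetric}, its integral over the circle is negative unless $f$ is linear.
\end{proof}

\section{Annuli spanning curves in parallel planes}
In this section, $\Gamma_0=(\gamma_0,0)$ and $\Gamma_1=(\gamma_1,T)$, where $\gamma_0,\gamma_1$ are closed regular plane curves of class $C^2$; again, $\gamma_0$ may be a point.
Their \emph{Fr\'echet distance} is
\[
d:=\inf_h\max|\gamma_1\circ h-\gamma_0|,
\]
where $h$ ranges over the orientation-preserving diffeomorphisms of $\R/\Z$.
Assume $T>2d$.
After reparametrizing $\gamma_1$, we can fix $T_1$ such that
\[
2\max|V|<T_1<T,\qquad V:=\gamma_1-\gamma_0.
\]

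Steps now preserve the size.
So we identify null vectors of size one with points $\omega$ of the unit circle $S^1$, and a step at $\sigma$ becomes a chord of $S^1$ in the direction of $\tau(\sigma)$.
We write $\tau_i$ for the restriction of $\tau$ to $\Sigma_i$, so that $V'=\tau_0+\tau_1$.
We first solve the problem on average, and then exactly.

\subsection{Random inscribed polygons}
A \emph{loop of order $p$} is a step function $\omega:\R/p\Z\to S^1$ with an odd number of jumps, where each jump has a label $i\in\{0,1\}$, and a jump at $\sigma$ with label $i$ is a step at the point $\sigma\bmod1$ of $\Sigma_i$.
Its \emph{flux} is the measure on $(\R/p\Z)\times\{0,1\}$ that gives each jump its length.

\begin{lemm}\label{lem:loops}
There are $\epsilon_0,p_0,C>0$ with the following property.
Let $p\geq p_0$, and let $w:\Sigma\to[1-\epsilon_0,1]$ be continuous with $\int_\Sigma w\tau=0$.
Then there is a random loop of order $p$ whose expected flux has density $w/T_1$, and which satisfies $|\Ex\,\omega(0)-V(0)/T_1|\leq C/p$.
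\end{lemm}
\begin{proof}
Let $a_0,a_1\geq0$ be bounded, measurable and $1$-periodic, with $\int_0^1(a_0\tau_0+a_1\tau_1)=0$.
Put
\[
X(\sigma):=\frac{V(0)}{T_1}+\int_0^\sigma(a_0\tau_0+a_1\tau_1),\qquad\nu_\sigma(\omega):=1+2X(\sigma)\cdot\omega,
\]
and suppose that $\max|X|<\frac12$.
Then $\nu_\sigma$ is a positive probability density with mean $X(\sigma)$, with respect to the normalized arclength $d\omega$.

Consider the Markov process on $S^1$ that starts with law $\nu_0$ and makes a step with label $i$ at the bounded rate $2a_i(\tau_i\cdot\omega)_-/\nu_\sigma(\omega)$, where $x_\pm=\max(\pm x,0)$.
Its law at time $\sigma$ is $\nu_\sigma$, because $\nu_\sigma$ solves the forward equation:
\[
\partial_\sigma\nu_\sigma=\sum_i2a_i\big((\tau_i\cdot\omega)_+-(\tau_i\cdot\omega)_-\big).
\]
Its expected flux has density $4a_i|\tau_i|^{-2}\int(\tau_i\cdot\omega)_-^2\,d\omega=a_i$.

We run this process on $[0,p-K]$, for a constant $K$ fixed below, and close it up by steps on $\Sigma_1$.
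Since $\gamma_1$ is closed, its tangent directions contain an interval of length greater than $\pi$.
After a rotation, they contain $[-\theta_0,\pi+\theta_0]$ for some $\theta_0>0$.
Fix an integer $M\geq3\pi/(8\theta_0)$, and use the following chords, all of whose directions lie in this interval.
\begin{enumerate}
\item Go from the last point of the process to $(0,1)$.
An independent fair coin decides whether to go directly or via the midpoint of the shorter arc.
\item Go from $(0,1)$ to $(0,-1)$ by $2M$ chords with alternating directions $-\theta_+$ and $\pi+\theta_-$.
Here $\theta_\pm=\frac{\pi}{4M}\pm\Theta$, with $\Theta$ independent and uniform on $[-\frac{\pi}{8M},\frac{\pi}{8M}]$.
Each of these chords increases the angular distance from $(0,1)$ by $2\theta_\pm$, for a total of $\pi$.
\item Go from $(0,-1)$ to the initial point of the process, directly or via the midpoint, so that the total number of jumps is odd.
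\end{enumerate}
There are at most $K:=2M+4$ chords.
Place the $j$-th one at the first point of $[p-K+j-1,p-K+j)$ at which $\tau_1$ has its direction.

Both ends of the process have law $\nu_0$.
Because of the coin, the choice in (3) is fair and independent of the process.
So the expected flux of the closing chords, projected to $\R/\Z$, does not depend on $a_i$ or $p$.
The direction of each chord has a bounded density, and the direction of $\tau_1$ is Lipschitz; hence this flux has a bounded density $b$.
Moreover, $\int b\tau_1=0$, as this integral is the difference of the means of the two ends.

Finally, shift the loop by an independent uniform element of $\Z/p\Z$, and take
\[
a_0=\frac{p\,w|_{\Sigma_0}/T_1}{p-K},\qquad a_1=\frac{p\,w|_{\Sigma_1}/T_1-b}{p-K}.
\]
Then the expected flux has density $w/T_1$.
For large $p$ and small $\epsilon_0$, we have $a_1\geq0$, and $X$ is uniformly close to $V/T_1$, so that $\max|X|<\frac12$.
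With probability at least $1-K/p$, the shift moves an integer time of the Markov process to $0$.
This gives the estimate for $\Ex\,\omega(0)$.
\end{proof}

\subsection{Moving the beads}
Let $p$ and $Q$ be coprime.
For $j\in\Z/Q\Z$, let $(j,i)$ denote the bead on the arc $[jp/Q,(jp+1)/Q]$ of $\Sigma_i$.
Each bead occurs once in the cyclic order $(0,0),(0,1),(1,0),(1,1),\dots$, and this is the order in which \eqref{eq:glue} visits them.

Call a set consisting of an odd number of beads \emph{admissible} if, at their current positions, there is a closed path in $S^1$ that makes one step at each of them in this cyclic order.
A product of an odd number of plane reflections is a reflection, so it fixes exactly two opposite points of $S^1$.
Hence this closed path is unique.
It is also stable.
Indeed, if its $N$ tangent directions turn by small angles $\zeta_j$, then its vertices turn by the solution $x_j$ of the cyclic system $x_j+x_{j-1}=2\zeta_j$, and
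\begin{equation}\label{eq:stable}
|x_j|\leq N\max|\zeta_j|.
\end{equation}

To \emph{run} an admissible set means to move each of its beads with speed equal to the length of its step, while the other beads rest.
The vertices of the closed path then define $A_n$ and $B_n$ satisfying \eqref{eq:glue}, with every $\psi_n$ the identity.
Since the path is closed, the integral of $\tau$ over the parts of the arcs ahead of the beads remains zero.

\begin{prop}\label{prop:schedule}
Let $p\geq p_0$, let $\epsilon>0$ be small, and let $Q$ be sufficiently large and coprime to $p$.
Then finitely many runs, of total duration $\ell_1\leq T_1/p+O(\epsilon)$, carry all beads through their arcs, and the spatial part of $A_0$ satisfies
\[
p\int_0^{\ell_1}A_0\,dr=V(0)+O(1/p)+O(p\epsilon).
\]
The implied constants do not depend on $p$, $\epsilon$ or $Q$.
\end{prop}
\begin{proof}
\emph{Step 1: a reserve.}
Choose two positively spanning triples of tangent directions of $\gamma_1$ such that the six lines are distinct.
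Let $8\zeta$ be the least angle between two of these lines.
Choose disjoint windows $P_1,P_2,P_3$ and $P_1',P_2',P_3'$ in $\Sigma_1$ on which the tangent stays within $\zeta$ of the respective direction.
We take $Q$ so large that the tangent turns by less than $\zeta$ on every arc.

Three beads with positively spanning tangents are admissible in either cyclic order: scale a triangle with these side directions to circumradius one.
Any line makes an angle of at least $4\zeta$ with all three lines of one of our triples.
So any bead other than a window bead can be run through its arc together with beads from two windows of that triple, replacing these as they finish.
In the same way, a bead of $P_l'$ can be run with beads from two of the $P_k$, and beads from $P_1,P_2,P_3$ can be run together.
In all these runs the three lines make angles of at least $2\zeta$, so the speeds lie in a fixed interval $[c,1/c]$.

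Choose a continuous $\chi:\Sigma\to[0,1]$, supported in the interiors of the windows, such that
\[
\int_\Sigma\chi\tau=0,\qquad\int_{P_l'}\chi>0,\qquad\int_{P_k}\chi>2c^{-2}\sum_l\int_{P_l'}\chi
\]
for all $k,l$.
This is possible because each triple spans positively.
Apply Lemma \ref{lem:loops} with $w=(1-\epsilon^2)(1-\epsilon\chi)$.

\emph{Step 2: the main runs.}
Call a loop \emph{good} if its jumps have length at least $\delta$ and occur at distance at least $\delta$ from one another and from $0$.
Choose $\delta$ so small that the other loops have probability at most $\epsilon$ and contribute at most $p\epsilon^2/T_1$ to the expected total flux.
Below, $o(1)$ refers to $Q\to\infty$.

To a jump with label $i$ in $[jp/Q,(j+1)p/Q)$, assign the bead $(j,i)$.
For large $Q$, each good loop thus determines a set $S$ of beads, in the correct cyclic order.
By \eqref{eq:stable}, $S$ is admissible wherever its beads are on their arcs.
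Its closed path is within $o(1)$ of every good loop that determines $S$, uniformly.
So corresponding step lengths differ by a factor $1+o(1)$.

Run each set $S$ for the time $T_1/p$ multiplied by the probability that the loop is good and determines $S$.
The bead $(j,i)$, with arc $J$, then moves by at most
\[
\frac{1+o(1)}{p}\int_{jp/Q}^{(j+1)p/Q}w=\int_Jw+o(1/Q).
\]
Since $w\leq1-\epsilon^2$, no bead reaches its end.
On the other hand, the total distance moved is at least $\int_\Sigma w-\epsilon^2-o(1)$.
Hence the distance left in each window $P$ is $\epsilon\int_P\chi+O(\epsilon^2)$, and the total left for all other beads is $O(\epsilon^2)$.

\emph{Step 3: the remaining runs.}
First finish the beads other than window beads; this uses $O(\epsilon^2)$ of each window.
Next finish the beads of the $P_l'$.
By the choice of $\chi$, no $P_k$ is exhausted in doing so.
Then run beads from $P_1,P_2,P_3$ until one of these windows is exhausted.
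The tangents on the other two lie in an open half-plane, and the integral of $\tau$ over what is left is zero.
Therefore nothing is left.

Step 2 takes time at most $T_1/p$, and contributes $(T_1/p)(\Ex\,\omega(0)+O(\epsilon))$ to $\int A_0$.
Step 3 takes time $O(\epsilon)$.
The estimates now follow from Lemma \ref{lem:loops}.
\end{proof}

It remains to correct the position of the second curve, and we arrive at our second main result.

\begin{theo}\label{thm:planar}
Let $\gamma_0$ and $\gamma_1$ be closed regular plane curves of class $C^2$, where $\gamma_0$ may also be a point, and let $d$ be their Fr\'echet distance.
\begin{enumerate}
\item If $T>2d$, then a generalized timelike minimal annulus spans $(\gamma_0,0)$ and $(\gamma_1,T)$.
Its null curves are as smooth as $\gamma_0$ and $\gamma_1$ outside finitely many points in each period.
\item If $T<d$, then there is no such annulus.
\end{enumerate}
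Moreover, if $T>2\max|\gamma_1-\gamma_0|$, then the annulus can be chosen arbitrarily uniformly close to the ruled surface joining corresponding points of the two curves.
\end{theo}
\begin{proof}
Take the runs of Proposition \ref{prop:schedule}, and let $M_n$ be the spatial part of $\int A_n\,dr$.
Integrating \eqref{eq:glue} gives
\[
M_{n+p}-M_n=V\big(\tfrac{n+1}Q\big)-V\big(\tfrac nQ\big)=\tfrac1p\Big(V\big(\tfrac{n+p}Q\big)-V\big(\tfrac nQ\big)\Big)+O(p/Q^2).
\]
Summing at most $Q$ of these relations, we get
\begin{equation}\label{eq:M}
M_n-M_0=\tfrac1p\big(V(n/Q)-V(0)\big)+O(p/Q).
\end{equation}
Hence $\sum_{n=0}^{p-1}M_n=V(0)+O(1/p+p\epsilon+p^2/Q)$.

Append an idle interval to make the total duration $\ell=T/p$.
By Remark \ref{rem:idle}, this can add to $\sum_{n=0}^{p-1}M_n$ any vector of length less than $T-p\ell_1$, and $T-p\ell_1\geq T-T_1-O(p\epsilon)$.
Choose $p$ large, then $\epsilon$ small, and then $Q$ large.
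We can then make the sum equal to $V(0)$.
So $Y=0$ in \eqref{eq:Y}, and Lemma \ref{lem:glue} proves (1).

The idle interval does not affect \eqref{eq:M}, so now $pM_n=V(n/Q)+O(p^2/Q)$ for all $n$.
For $v\in[n\ell,(n+1)\ell]$ and $0\leq t\leq T$, it follows that
\[
F(v+t,v)=F(v,v)+\alpha(v+t)-\alpha(v)=\Big(\gamma_0\big(\tfrac nQ\big)+\tfrac tT\,V\big(\tfrac nQ\big),\,t\Big)+O(1/p+p^2/Q).
\]
This proves the last claim.

For any spanning annulus, $F(\varphi(v),v)-F(v,v)=\alpha(\varphi(v))-\alpha(v)$ is future causal.
So $|\gamma_1\circ h_1-\gamma_0\circ h_0|\leq T$.
As the $h_i$ are uniform limits of diffeomorphisms, $d\leq T$, which proves (2).
\end{proof}

\begin{rema}
We do not know the best constant in Theorem \ref{thm:planar}(1).
We have also left open the non-planar pairs that satisfy (N) but not (S), and boundaries containing timelike arcs.
\end{rema}

\appendix
\section{Singularities of the spanning annuli}
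The annuli of Theorems \ref{thm:general} and \ref{thm:planar} can be singular in three ways.
They have creases along the null lines on which $\alpha'$ or $\beta'$ jumps.
They fail to be immersed where $\alpha'$ and $\beta'$ are parallel; this set may have interior, but its image has zero area by the area formula.
Finally, a boundary interval on which a bead rests is collapsed to a point, as at the conelike singularity of the timelike catenoid with timelike axis (see \cite{ACO,KKSY}).
Along a moving bead, the two null velocities are independent.
So the surface is a timelike minimal immersion along each contour, apart from countably many of its points in Theorem \ref{thm:general}, and finitely many in Theorem \ref{thm:planar}.

Singularities cannot be excluded from Theorem \ref{thm:planar}.
The horizontal sections of an immersed timelike annulus form a regular homotopy, so no such annulus joins curves with different rotation indices.
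For symmetric convex curves, however, there are smooth immersed solutions.

\begin{prop}
Let $\gamma_0,\gamma_1$ be smooth closed convex curves of positive curvature, both symmetric about the origin.
Let $r_i(\theta)$ be the radius of curvature of $\gamma_i$ at tangent angle $\theta$.
Then a smooth immersed timelike minimal annulus spans $(\gamma_0,0)$ and $(\gamma_1,T)$ for
\[
T=\frac12\int_0^\pi\sqrt{r_0(\theta)^2+r_1(\theta+\tfrac\pi2)^2}\,d\theta.
\]
\end{prop}
\begin{proof}
Identify $\R^2$ with $\mathbb{C}$.
The function $Z(\theta):=\frac12\big(r_0(\theta)+i\,r_1(\theta+\frac\pi2)\big)$ is $\pi$-periodic.
Put
\[
\alpha'(u)=\big(\overline{Z(u)}e^{iu},|Z(u)|\big),\qquad\beta'(v)=\big(-Z(v)e^{iv},|Z(v)|\big),\qquad\varphi(v)=v+\pi.
\]
Choose the primitives so that their spatial parts change sign under a shift by $\pi$, and their time components agree.
Then $F(v,v)=(\gamma_0(v),0)$ and $F(v+\pi,v)=(\gamma_1(v+\frac\pi2),T)$.
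The angle from the spatial part of $\beta'(v)$ to that of $\alpha'(u)$ is
\[
u-v+\pi-\arg Z(u)-\arg Z(v).
\]
Since $0\leq u-v\leq\pi$ and $0<\arg Z<\frac\pi2$, this angle lies in $(0,2\pi)$.
Hence $F$ is an immersion.
\end{proof}

For two circles, this surface is a piece of the timelike catenoid with timelike axis.

\end{document}
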